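\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{clm}[prop]{Claim}
\newtheorem{prob}[prop]{Problem}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}

\title[Weak diamond and extremal colourings]{Weak diamond and extremal colourings of uncountable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02. Secondary 03E05, 03E17, 05C63.}
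\keywords{Ramsey theory, regressive colourings, weak diamond, triangle-free colourings}

\begin{document}

\begin{abstract}
Lambie-Hanson and Soukup proved that, if $\kappa$ is uncountable and $2^\mu<2^\kappa$ for all $\mu<\kappa$, then every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a monochromatic odd cycle, and they asked about triangles and larger complete graphs. We obtain, from the same hypothesis, monochromatic sets of size $\theta^+$ for every infinite $\theta<\kappa$. For regular $\kappa$ that is not weakly compact, the existence of monochromatic sets of size $\kappa$ for all such colourings is equivalent to the weak diamond at $\kappa$. With non-discrete sets in place of sets of size $\kappa$, the equivalence holds for every regular uncountable $\kappa$. We also show that the existence of a maximal triangle-free colouring $c:[\omega_1]^2\to\omega$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
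\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s and Rado \cite{ER} showed that
\[
  (2^\kappa)^+\to(\kappa^+)^2_\kappa
\]
for every infinite cardinal $\kappa$. On a set of size $2^\kappa$, on the other hand, $\kappa$ colours are enough to avoid even monochromatic odd cycles: give a pair of distinct functions $x,y:\kappa\to2$ the colour
\[
  \Delta(x,y)=\min\{\xi<\kappa\mid x(\xi)\neq y(\xi)\}.
\]
Lambie-Hanson and Soukup \cite{LS} asked whether this example can be made more economical, either by lowering its colours or by using fewer vertices. They formalized the first question as follows.

\begin{dfn}
A colouring $c:[2^\kappa]^2\to\kappa$ is \emph{$\Delta$-regressive} if $c(x,y)<\Delta(x,y)$ whenever $\Delta(x,y)>0$. It is \emph{almost $\Delta$-regressive} if, for some $\mu<\kappa$, all pairs satisfy $c(x,y)<\max\{\Delta(x,y),\mu\}$.
\end{dfn}

Let $\kappa$ be uncountable. If $2^\mu=2^\kappa$ for some $\mu<\kappa$, then there is an almost $\Delta$-regressive colouring without monochromatic odd cycles, and otherwise there is none \cite[Proposition 2.5 and Theorem 2.6]{LS}. Monochromatic sets of size $\kappa$ are obtained in \cite{LS} when $\kappa$ is almost ineffable, when measurably many Cohen subsets have been added to $\kappa$, and when the colouring is Borel. Whether the assumption on cardinal arithmetic alone gives even a monochromatic triangle is left open there, and we know of no later progress.

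In Section \ref{regressive_section} we connect this problem with the weak diamond principle $\Phi_\kappa$ of Devlin and Shelah \cite{DS}. We prove that
\begin{itemize}
  \item if $2^\mu<2^\kappa$ for all $\mu<\kappa$, then every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has monochromatic sets of size $\theta^+$ for all infinite $\theta<\kappa$ (Theorem \ref{almost_thm});
  \item for regular $\kappa$, $\Phi_\kappa$ is \emph{equivalent} to the statement that every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a non-discrete monochromatic set; if $\kappa$ is not weakly compact, ``non-discrete'' can be replaced by ``of size $\kappa$'' (Corollary \ref{equivalence_cor});
  \item every $\Delta$-regressive colouring of $[2^\kappa]^2$ has a monochromatic set of size $4$; size $5$ is guaranteed if and only if $2^{\aleph_0}<2^\kappa$, and in that case size $\aleph_1$ is guaranteed as well (Proposition \ref{four_prop} and Theorem \ref{strict_thm}).
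\end{itemize}
These results answer Problems 5.1 and 5.2 of \cite{LS}. In fact, for both classes of colourings and all uncountable $\kappa$, we determine exactly which sizes of monochromatic sets are unavoidable, with one exception. The exception involves a weakly compact cardinal at which the weak diamond fails, and such a cardinal is not known to be consistent.

\medskip

Section \ref{maximal_section} concerns the second question, about the number of vertices.

\begin{dfn}
A colouring $c:[X]^2\to\kappa$ with no monochromatic triangle is \emph{maximal triangle-free} if every colouring $c':[Y]^2\to\kappa$ that extends $c$ to a set $Y\supsetneq X$ has a monochromatic triangle.
\end{dfn}

The colouring $\Delta$ is maximal triangle-free, and every colouring into $\kappa$ that is maximal for the absence of monochromatic \emph{odd cycles} has exactly $2^\kappa$ vertices \cite[Proposition 3.3 and Corollary 3.7]{LS}. We show that the corresponding statement for triangles, with $\kappa=\omega$, is independent of ZFC. A maximal triangle-free colouring into $\omega$ always has at least $\covM$ vertices, but there is one with $\aleph_1$ vertices whenever $\cofN=\aleph_1$. This answers Problems 5.3 and 5.5 of \cite{LS}. Section \ref{problem_section} lists the questions that we have not been able to settle.

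We refer to results of \cite{LS} by their numbers in the arXiv version. We write $2^\alpha$ both for the set of functions from $\alpha$ to $2$ and for its cardinality. For $s\in2^{<\kappa}$, let $N_s=\{x\in2^\kappa\mid s\subseteq x\}$. These sets generate the topology of $2^\kappa$, so $H\subseteq2^\kappa$ is \emph{non-discrete} if and only if there is $x\in H$ for which $\{\Delta(x,y)\mid y\in H\setminus\{x\}\}$ is unbounded in $\kappa$. We will often use Sierpi\'nski's relation $2^\theta\not\to(\theta^+)^2_2$ for infinite $\theta$. An uncountable cardinal $\kappa$ is weakly compact if $\kappa\to(\kappa)^2_2$. Finally, $\covM$ is the covering number of the meagre ideal and $\cofN$ is the cofinality of the null ideal; see \cite{Blass}.

\section{Monochromatic sets and the weak diamond}\label{regressive_section}

We first determine what can be said about $\Delta$-regressive colourings without any assumption on cardinal arithmetic. The first part of the proof is a variation on that of \cite[Proposition 2.2]{LS}.

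\begin{prop}\label{four_prop}
Suppose that $\kappa$ is an uncountable cardinal.
\begin{enumerate}
  \item Every $\Delta$-regressive $c:[2^\kappa]^2\to\kappa$ has a monochromatic set of size $4$.
  \item If $2^\kappa=2^{\aleph_0}$, then some $\Delta$-regressive $c:[2^\kappa]^2\to\kappa$ has no monochromatic set of size $5$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume otherwise. We find $s_1\subseteq s_2\subseteq\cdots$ with $s_n\in2^n$ such that all pairs from $N_{s_n}$ have colour at least $n-1$. Any $s_1$ will do. Given $s_n$, every pair with one point in $N_{s_n{}^\frown0}$ and the other in $N_{s_n{}^\frown1}$ has colour exactly $n-1$, since $c$ is $\Delta$-regressive. If both of these sets contained a pair of colour $n-1$, the two pairs would form a monochromatic set of size $4$. So one of them contains no such pair, and this gives $s_{n+1}$. Now take $x,y$ extending $\bigcup_n s_n$ with $\Delta(x,y)=\omega$. Then $c(x,y)\geq\omega$, which is impossible.

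(2) Fix an injection $\pi:2^\kappa\to2^\omega$ and let
\[
c(x,y)=\begin{cases}
 \omega & \text{if }\Delta(x,y)=0,\\
 \Delta(x,y)-1 & \text{if }0<\Delta(x,y)<\omega,\\
 \Delta(\pi(x),\pi(y)) & \text{if }\Delta(x,y)\geq\omega.
\end{cases}
\]
This colouring is $\Delta$-regressive. Because $\Delta$ has no monochromatic triangles, the members of a monochromatic set have at most two different restrictions to $\omega$, and each restriction is shared by at most two members.
\end{proof}

Larger monochromatic sets will come from the following principle.

\begin{dfn}
Let $\kappa$ be regular and uncountable. The \emph{weak diamond} $\Phi_\kappa$ states that, for every $F:2^{<\kappa}\to2$, there is $x\in2^\kappa$ such that $\{\delta<\kappa\mid F(g\uhr\delta)=x(\delta)\}$ is stationary for all $g\in2^\kappa$.
\end{dfn}

\begin{fact}[Devlin and Shelah \cite{DS}; see also \cite{BGH}]\label{ds_fact}
If $\kappa$ is regular and uncountable and $2^\theta=2^{<\kappa}<2^\kappa$ for some $\theta<\kappa$, then $\Phi_\kappa$ holds.
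\end{fact}

We will apply $\Phi_\kappa$ in the following standard form:
\begin{itemize}
\item[$(*)$] if $|A|=\kappa$ and $F:A^{<\kappa}\to2$, then there is $x\in2^\kappa$ such that, for every $t:\kappa\to A$, the set $\{\delta<\kappa\mid F(t\uhr\delta)\neq x(\delta)\}$ is stationary.
\end{itemize}
To derive $(*)$, take $A=\kappa$ and use a bijection between $\kappa\times\kappa$ and $\kappa$ to code the graph of each $t$ by some $g\in2^\kappa$. For club many $\delta$, the restriction $g\uhr\delta$ codes exactly $t\uhr\delta$. It remains to apply $\Phi_\kappa$ to the function that decodes its argument and then evaluates $1-F$.

The next proof is a ramification argument in the style of \cite{ER}, in which the weak diamond selects the branch. It ends with an application of the pressing-down lemma, as do the proofs of \cite[Theorems 2.10 and 2.12]{LS}.

\begin{thm}\label{positive_thm}
Suppose that $\kappa$ is regular and uncountable and that $\Phi_\kappa$ holds. Let $\mu<\kappa$, and let $c$ be a colouring of $[2^\kappa]^2$ by ordinals such that $c(x,y)<\Delta(x,y)$ whenever $\Delta(x,y)\geq\mu$. Then there are $x\in2^\kappa$, a stationary $S\subseteq\kappa$ and $\langle y_\delta\mid\delta\in S\rangle$ such that $\Delta(x,y_\delta)=\delta$ for all $\delta\in S$ and $\{x\}\cup\{y_\delta\mid\delta\in S\}$ is monochromatic.
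\end{thm}

\begin{proof}
We define functions $t_x:\kappa\to2\times\kappa$ for all $x\in2^\kappa$ simultaneously, by recursion on the argument $\delta$. The first coordinate of $t_x(\delta)$ will always be $x(\delta)$.

Suppose that $t_x\uhr\delta$ has been defined for every $x$. For $t:\delta\to2\times\kappa$, let
\[
  X_t=\{y\in2^\kappa\mid t_y\uhr\delta=t\}.
\]
All members of $X_t$ agree below $\delta$. Say that $t$ \emph{splits} if $\delta\geq\mu$ and there are $y^0_t,y^1_t\in X_t$ with $y^0_t(\delta)=0$ and $y^1_t(\delta)=1$. In that case, fix such a pair. For $x\in X_t$, put
\[
t_x(\delta)=\begin{cases}
 \bigl(x(\delta),\,c(x,y_t^{1-x(\delta)})\bigr) & \text{if $t$ splits},\\
 (x(\delta),\,0) & \text{otherwise}.
\end{cases}
\]
In the first case we have $\Delta(x,y_t^{1-x(\delta)})=\delta\geq\mu$, so the second coordinate is less than $\delta$. This finishes the recursion.

For $\delta<\kappa$ and $t:\delta\to2\times\kappa$, let $F(t)=i$ if $X_t$ is non-empty and all of its members have value $i$ at $\delta$. If there is no such $i$, let $F(t)=0$. Let $x$ be given by $(*)$ for this $F$. Then
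\[
  S_0=\{\delta\in[\mu,\kappa)\mid F(t_x\uhr\delta)\neq x(\delta)\}
\]
is stationary. If $\delta\in S_0$, then $t_x\uhr\delta$ splits, since otherwise $x\in X_{t_x\uhr\delta}$ would give $F(t_x\uhr\delta)=x(\delta)$. We can therefore set
\[
  y_\delta=y_{t_x\uhr\delta}^{1-x(\delta)}.
\]
We have $\Delta(x,y_\delta)=\delta$ and $c(x,y_\delta)<\delta$. By the pressing-down lemma, there are a stationary $S\subseteq S_0$ and a colour $\gamma$ with $c(x,y_\delta)=\gamma$ for all $\delta\in S$.

Let $\delta<\varepsilon$ be in $S$. Since $y_\varepsilon\in X_{t_x\uhr\varepsilon}$, we have $t_{y_\varepsilon}\uhr\delta=t_x\uhr\delta$ and $t_{y_\varepsilon}(\delta)=t_x(\delta)=(x(\delta),\gamma)$. In particular $y_\varepsilon(\delta)=x(\delta)$, so the second coordinate of $t_{y_\varepsilon}(\delta)$ is by definition $c(y_\varepsilon,y_\delta)$. Hence $c(y_\varepsilon,y_\delta)=\gamma$.
\end{proof}

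Almost ineffable cardinals are subtle and so satisfy $\diamondsuit_\kappa$ \cite{JK}, and adding Cohen subsets to $\kappa$ forces $\diamondsuit_\kappa$. Since $\diamondsuit_\kappa$ implies $\Phi_\kappa$, Theorem \ref{positive_thm} contains both Proposition 2.9 and Theorem 2.10 of \cite{LS}, and the measurable cardinal in the latter is not needed.

We now prove a converse. The device of recording, at each point of a club, all relevant information up to the next point is taken from the proof of Fact \ref{ds_fact}.

\begin{thm}\label{negative_thm}
Suppose that $\kappa$ is regular and uncountable and that $\Phi_\kappa$ fails. Then there is an almost $\Delta$-regressive $c:[2^\kappa]^2\to\kappa$ all of whose monochromatic sets are discrete. If $\kappa$ is not weakly compact, we can arrange that they all have size less than $\kappa$.
\end{thm}

\begin{proof}
Subtracting a counterexample to $\Phi_\kappa$ from $1$, we obtain $F:2^{<\kappa}\to2$ such that, for every $z\in2^\kappa$, there is $g\in2^\kappa$ with $F(g\uhr\delta)=z(\delta)$ for club many $\delta$. Given $x\in2^\kappa$, apply this to each of the functions $\delta\mapsto x(\delta+m)$, $m<\omega$, and intersect the resulting clubs. This yields functions $g^m_x\in2^\kappa$ and a club $C_x$ of non-zero limit ordinals such that
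\begin{equation}\label{decode}
  x(\delta+m)=F(g^m_x\uhr\delta)\qquad\text{for all }\delta\in C_x\text{ and }m<\omega.
\end{equation}
For $\gamma\in C_x\cup\{0\}$, let $\ell_x(\gamma)=\min(C_x\setminus(\gamma+1))$ and
\[
  k_x(\gamma)=\bigl(x\uhr\ell_x(\gamma),\ \langle g^m_x\uhr\ell_x(\gamma)\mid m<\omega\rangle\bigr).
\]
We call $k_x(\gamma)$ a \emph{code of length} $\ell_x(\gamma)$; the code determines its length. For all other $\gamma<\kappa$, let $k_x(\gamma)=\emptyset$. The sequence $k_x$ determines $x$, so for $x\neq y$ there is a least $\gamma=\gamma(x,y)$ with $k_x(\gamma)\neq k_y(\gamma)$.

\begin{clm}\label{gamma_claim}
If $\gamma=\gamma(x,y)>0$, then $\gamma\in C_x\cap C_y$ and $\Delta(x,y)\geq\gamma+\omega$.
\end{clm}

\begin{proof}
At least one of $k_x(\gamma)$ and $k_y(\gamma)$ is non-empty, so we may assume that $\gamma\in C_x$. By the minimality of $\gamma$, the set $E=(C_x\cup\{0\})\cap\gamma$ is equal to $(C_y\cup\{0\})\cap\gamma$. If $E$ has a largest element $\beta$, then $\gamma=\ell_x(\beta)=\ell_y(\beta)$. If not, then $\sup E\in(C_x\cap C_y)\setminus E$, and so $\sup E=\gamma$. In both cases, $\gamma\in C_y$ and $\gamma=\sup\{\ell_x(\beta)\mid\beta\in E\}$.

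Since $k_x(\beta)=k_y(\beta)$ for all $\beta\in E$, it follows that $x\uhr\gamma=y\uhr\gamma$ and that $g^m_x\uhr\gamma=g^m_y\uhr\gamma$ for all $m$. By \eqref{decode}, $x(\gamma+m)=y(\gamma+m)$ for all $m<\omega$.
\end{proof}

For each infinite $\ell<\kappa$ there are at most $2^{|\ell|}$ codes of length $\ell$. Fix a $2$-colouring $s_\ell$ of the pairs of these codes with no monochromatic set of size $|\ell|^+$. Fix also $p:[\kappa]^2\to2$, chosen to have no monochromatic set of size $\kappa$ if $\kappa$ is not weakly compact.

Given $x\neq y$, let $\gamma=\gamma(x,y)$. By the claim, $\ell=\ell_x(\gamma)$ and $\ell'=\ell_y(\gamma)$ are both defined. Let $j(x,y)\in\{0,1,2\}$ count how many of $\ell,\ell'$ are greater than $\Delta(x,y)$, and set
\[
c(x,y)=\begin{cases}
 \gamma+s_\ell(k_x(\gamma),k_y(\gamma)) & \text{if }\ell=\ell',\\
 \gamma+\bigl(2+2j(x,y)+p(\ell,\ell')\bigr) & \text{if }\ell\neq\ell'.
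\end{cases}
\]
By the claim, $c(x,y)<\gamma+\omega\leq\max\{\Delta(x,y),\omega\}$, so $c$ is almost $\Delta$-regressive. As $\gamma$ is $0$ or a limit ordinal, the colour determines $\gamma$, the case that applies, and the value of $s_\ell$ or the values of $j$ and $p$.

Let $H$ be monochromatic with $|H|\geq2$, and let $\gamma$ be the common value of $\gamma(x,y)$ on $[H]^2$. Write $\ell_x$ for $\ell_x(\gamma)$. Suppose that the first case applies on $[H]^2$. Then the codes $k_x(\gamma)$, $x\in H$, are distinct, have the same length $\ell$, and form an $s_\ell$-monochromatic set. Thus $|H|\leq|\ell|<\kappa$, and $H$ is discrete because $\kappa$ is regular.

Suppose instead that the second case applies. Then the ordinals $\ell_x$, $x\in H$, are distinct and form a $p$-monochromatic set, so $|H|<\kappa$ if $\kappa$ is not weakly compact. To see that $H$ is discrete in any event, assume that $x\in H$ is an accumulation point of $H$. Choose $y\in H\setminus\{x\}$ with $\delta:=\Delta(x,y)\geq\ell_x$. There are $\kappa$ many $z\in H$ with $\Delta(x,z)>\delta$, so one of them satisfies $\ell_z>\delta$. Then $\Delta(z,y)=\delta$ and $\ell_x\leq\delta<\ell_z$. Hence $j(z,y)=j(x,y)+1$, although $j$ is constant on $[H]^2$. This is a contradiction.
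\end{proof}

Theorems \ref{positive_thm} and \ref{negative_thm} together give a Ramsey-theoretic characterization of the weak diamond.

\begin{cor}\label{equivalence_cor}
For every regular uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
  \item $\Phi_\kappa$ holds.
  \item Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a non-discrete monochromatic set.
\end{enumerate}
They imply the next statement, and are equivalent to it if $\kappa$ is not weakly compact.
\begin{enumerate}
  \item[(3)] Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a monochromatic set of size $\kappa$.
\end{enumerate}
\end{cor}

To obtain results from cardinal arithmetic alone, we pass to a cardinal at which the continuum function increases. The same step is used in \cite{BGH} to prove the very weak diamond.

\begin{lem}\label{jump_lem}
Suppose that $\theta<\kappa$ are infinite cardinals with $2^\theta<2^\kappa$, that $\mu<\theta^+$, and that $c:[2^\kappa]^2\to\kappa$ satisfies $c(x,y)<\Delta(x,y)$ whenever $\Delta(x,y)\geq\mu$. Then $c$ has a monochromatic set of size $\theta^+$.
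\end{lem}

\begin{proof}
Let $\nu$ be the least cardinal with $2^\nu>2^\theta$. Then $\theta^+\leq\nu\leq\kappa$ and $2^{<\nu}=2^\theta$. If $\nu$ were singular, we would have $2^\nu=(2^{<\nu})^{\cf\nu}=2^{\theta\cdot\cf\nu}=2^\theta$. So $\nu$ is regular, and $\Phi_\nu$ holds by Fact \ref{ds_fact}. Extending functions by zeros embeds $2^\nu$ into $2^\kappa$ and preserves $\Delta$. Theorem \ref{positive_thm}, applied at $\nu$, now gives a monochromatic set of size $\nu$.
\end{proof}

\begin{thm}\label{almost_thm}
Suppose that $\kappa$ is an uncountable cardinal such that $2^\mu<2^\kappa$ for all $\mu<\kappa$.
\begin{enumerate}
  \item Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has monochromatic sets of size $\theta^+$ for all infinite $\theta<\kappa$. In particular, if $\kappa$ is a successor cardinal, then it has one of size $\kappa$.
  \item If $\kappa$ is singular, then there is an almost $\Delta$-regressive colouring of $[2^\kappa]^2$ such that, for each colour, the sizes of the monochromatic sets of that colour are bounded below $\kappa$.
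\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mu<\kappa$ witness that the colouring is almost $\Delta$-regressive, and apply Lemma \ref{jump_lem} to $\max\{\theta,|\mu|\}$.

(2) Let $\langle\kappa_i\mid i<\cf\kappa\rangle$ be an increasing sequence of infinite cardinals cofinal in $\kappa$. Let $s_i:[2^{\kappa_i}]^2\to2$ have no monochromatic set of size $\kappa_i^+$. Given $x\neq y$, take the least $i$ with $\Delta(x,y)<\kappa_i$ and put
\[
  c(x,y)=2\cdot i+s_i(x\uhr\kappa_i,y\uhr\kappa_i).
\]
All colours are less than $\cf\kappa$, so $c$ is almost $\Delta$-regressive. Monochromatic sets of colour $2\cdot i$ or $2\cdot i+1$ have size at most $\kappa_i$.
\end{proof}

Size $\kappa^+$ can never be guaranteed, by Sierpi\'nski's relation. For regular limit cardinals, size $\kappa$ cannot be guaranteed in ZFC, granted large cardinals. Indeed, extending work of Woodin and of Ben-Neria, Garti and Hayut \cite{BGH}, Golshani \cite{Golshani} used a $(\kappa+3)$-strong cardinal $\kappa$ to build a model in which $\kappa$ is the least strongly inaccessible cardinal and $\Phi_\kappa$ fails. There $2^\mu<2^\kappa$ for all $\mu<\kappa$ and $\kappa$ is not weakly compact, so Theorem \ref{negative_thm} gives an almost $\Delta$-regressive colouring with no monochromatic set of size $\kappa$. Thus parts (1) and (2) of \cite[Problem 5.1]{LS} have positive answers, while part (3) has a positive answer at successor cardinals and consistently a negative one at inaccessible cardinals.

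Finally, we return to $\Delta$-regressive colourings and treat the case not covered by Proposition \ref{four_prop}(2).

\begin{thm}\label{strict_thm}
Suppose that $2^{\aleph_0}<2^\kappa$, and let $\lambda$ be the least cardinal with $2^\lambda=2^\kappa$.
\begin{enumerate}
  \item Every $\Delta$-regressive colouring of $[2^\kappa]^2$ has monochromatic sets of size $\theta^+$ for all infinite $\theta<\lambda$. If $\lambda$ is regular and $\Phi_\lambda$ holds, then it has one of size $\lambda$.
  \item Some $\Delta$-regressive colouring of $[2^\kappa]^2$ has no monochromatic set of size $\lambda^+$.
  \item Suppose either that $\lambda$ is singular, or that $\lambda$ is regular and not weakly compact and $\Phi_\lambda$ fails. Then some $\Delta$-regressive colouring of $[2^\kappa]^2$ has no monochromatic set of size $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\omega<\lambda\leq\kappa$. Part (1) follows from Lemma \ref{jump_lem} and from Theorem \ref{positive_thm}, applied to the copy of $2^\lambda$ obtained by extending functions by zeros.

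For the other parts, let $c_0:[2^\lambda]^2\to\lambda$ be almost $\Delta$-regressive, as witnessed by an infinite $\mu<\lambda$. Fix an injection $\pi:2^\kappa\to2^\lambda$ and a colouring $s:[2^\mu]^2\to2$ with no monochromatic set of size $|\mu|^+$. For $x,y\in2^\kappa$ with $\Delta(x,y)=\delta$, let
\[
c(x,y)=\begin{cases}
 \max\{\delta-1,0\} & \text{if }\delta<\omega,\\
 s(x\uhr\mu,y\uhr\mu) & \text{if }\omega\leq\delta<\mu,\\
 c_0(x\uhr\lambda,y\uhr\lambda) & \text{if }\mu\leq\delta<\lambda,\\
 c_0(\pi(x),\pi(y)) & \text{if }\lambda\leq\delta.
\end{cases}
\]
Then $c$ is $\Delta$-regressive. Suppose that $\rho>\mu$ is regular and that $c_0$ has no monochromatic set of colour $\gamma$ and size $\rho$. Let $H$ be $c$-monochromatic of colour $\gamma$. The members of $H$ have finitely many restrictions to $\omega$. Each of these extends to at most $|\mu|$ restrictions to $\mu$, each of those extends to fewer than $\rho$ restrictions to $\lambda$, and each restriction to $\lambda$ is shared by fewer than $\rho$ members of $H$. Hence $|H|<\rho$.

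For (2), let $c_0$ witness $2^\lambda\not\to(\lambda^+)^2_2$ and take $\rho=\lambda^+$. For (3) with $\lambda$ regular, take $c_0$ from Theorem \ref{negative_thm} and $\rho=\lambda$. For (3) with $\lambda$ singular, take $c_0$ from Theorem \ref{almost_thm}(2) and, for each colour $\gamma$, a sufficiently large regular $\rho<\lambda$.
\end{proof}

\section{Small maximal triangle-free colourings}\label{maximal_section}

Given $c:[X]^2\to\omega$ and $Y\subseteq X$, call a function $d:Y\to\omega$ \emph{$c$-free} if there are no distinct $x,y\in Y$ with $d(x)=d(y)=c(x,y)$. Such a function describes a way of joining a new vertex to $Y$ without creating a monochromatic triangle. Thus a triangle-free $c$ is maximal if and only if there is no $c$-free function on $X$ \cite[Proposition 3.2]{LS}.

By \cite[Corollary 3.11]{LS}, $\mathrm{MA}_{\aleph_1}$ rules out maximal triangle-free colourings of $[\omega_1]^2$ whose fibres $c(\cdot,\beta):\beta\to\omega$ are finite-to-one. Our first result weakens the axiom and removes the condition on the fibres.

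\begin{thm}\label{cov_thm}
If $c:[X]^2\to\omega$ is maximal triangle-free, then $|X|\geq\covM$.
\end{thm}

\begin{proof}
For each $n<\omega$, there is no $c$-free function from $X$ to $n+1$. By compactness, there is a finite $W_n\subseteq X$ that admits no $c$-free function into $n+1$.

For every $x\in X$, some $w\in W_n\setminus\{x\}$ satisfies $c(x,w)\geq n$. Otherwise, we could map each $w\in W_n\setminus\{x\}$ to $c(x,w)$, and map $x$ to $n$ if $x\in W_n$. This function would be $c$-free, since $c$ is triangle-free.

Give the countable set $W=\bigcup_nW_n$, which has at least two elements, the discrete topology. By the previous paragraph, for each $x\in X$ the set
\[
  U_x=\{g\in W^\omega\mid\text{there is }m<\omega\text{ with }g(m)\neq x\text{ and }c(x,g(m))=m\}
\]
is open and dense in the perfect Polish space $W^\omega$. If $|X|<\covM$, then there is $g\in\bigcap_{x\in X}U_x$. Let $d(x)$ be the least $m$ witnessing $g\in U_x$. If $d(x)=d(y)=c(x,y)=m$, then $\{x,y,g(m)\}$ is a monochromatic triangle. So $d$ is $c$-free, which contradicts maximality.
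\end{proof}

In the opposite direction, \cite[Theorem 3.12]{LS} forces a maximal colouring of a \emph{subset} of $[\omega_1]^2$ with the continuum large. To colour all of $[\omega_1]^2$, we use Bartoszy\'nski's description of $\cofN$ by slaloms \cite{Bart}; see also \cite[Section 5]{Blass}.

\begin{fact}\label{slalom_fact}
Suppose that $\cofN=\aleph_1$, that $A$ is a countable set, and that $h:\omega\to\omega\setminus\{0\}$ tends to infinity. Then there is a family $\mathcal T$ of at most $\aleph_1$ sequences $T=\langle T(n)\mid n<\omega\rangle$, with $T(n)\subseteq A$ and $|T(n)|\leq h(n)$, such that for every $f:\omega\to A$ some $T\in\mathcal T$ satisfies $f(n)\in T(n)$ for all $n$.
\end{fact}

This is usually stated with ``all but finitely many $n$''. The version above follows by closing $\mathcal T$ under finite modifications. We also need a lemma on matchings. Its proof uses M.~Hall's theorem \cite{Hall}: an indexed family of finite sets has an injective choice function, provided that any $k$ of the sets have a union of size at least $k$, for every finite $k$.

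\begin{lem}\label{matching_lem}
Suppose that $\langle B_n\mid n<\omega\rangle$ are sets with $|B_n|\leq\max\{2,n/6\}$. Then there is $Y\subseteq\bigcup_nB_n$ with $|Y|\leq2$ and the following property. For every countable set $A$ and every $D\subseteq\omega$ with $|D|\leq2$, there is an injection $f:A\setminus Y\to\omega\setminus D$ such that $x\notin B_{f(x)}$ for all $x\in A\setminus Y$.
\end{lem}

\begin{proof}
Write $O_x=\{n<\omega\mid x\notin B_n\}$. If $Z$ is a set of finite size $k\geq3$, then $Z\not\subseteq B_n$ for all $n<6k$, and so
\begin{equation}\label{surplus}
  \Bigl|\bigcup_{x\in Z}O_x\Bigr|\geq6k.
\end{equation}
Let $Y$ be the set of those $x$ with $|O_x|\leq5$. Then $Y\subseteq\bigcup_nB_n$, and $|Y|\leq2$ by \eqref{surplus} with $k=3$.

Given $A$ and $D$, put $P_x=O_x\setminus D$ for $x\in A\setminus Y$. Every finite $Z\subseteq A\setminus Y$ satisfies
\begin{equation}\label{double}
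  \Bigl|\bigcup_{x\in Z}P_x\Bigr|\geq2|Z|.
\end{equation}
For $|Z|\leq2$ this holds because each $P_x$ has at least $4$ elements, and for $|Z|\geq3$ it follows from \eqref{surplus}.

List the points $x$ for which $P_x$ is infinite as $x_0,x_1,\ldots$, and replace $P_{x_i}$ by a subset of size $2(i+1)$. After this change, \eqref{double} still holds if $Z$ consists only of listed points, or only of unlisted points. Any finite $Z$ has a subset of one of these two kinds with at least $|Z|/2$ elements, so $|\bigcup_{x\in Z}P_x|\geq|Z|$. Hall's theorem now provides $f$.
\end{proof}

\begin{thm}\label{cof_thm}
If $\cofN=\aleph_1$, then there is a maximal triangle-free colouring $c:[\omega_1]^2\to\omega$. Moreover, all of its fibres are finite-to-one.
\end{thm}

\begin{proof}
Let $h(n)$ be the largest $j\geq1$ such that $j=1$ or $6j(j+1)\leq n$, and put
\[
  b(n)=h(n)+1,\qquad L(n)=h(n)\bigl(2b(n)+n+2\bigr)+3.
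\]
Then $h$ is non-decreasing and unbounded, and $h(n)b(n)\leq\max\{2,n/6\}$. For each $\alpha<\omega_1$, let $\mathcal T_\alpha$ be given by Fact \ref{slalom_fact} for $h$ and $A=[\alpha]^{<\omega}$. A \emph{task} is a triple $(\alpha,T,e)$ in which $\alpha<\omega_1$, $T\in\mathcal T_\alpha$, and $e$ is a finite partial function from $\alpha$ to $\omega$. List the tasks in a sequence of length $\omega_1$ so that each appears uncountably often.

We define the fibres $c(\cdot,\beta)$ by recursion on $\beta<\omega_1$. Suppose that $c\uhr[\beta]^2$ is known. For $y<\beta$, write $F_n(y)=\{\xi<y\mid c(\xi,y)=n\}$. We use three notions.
\begin{itemize}
  \item A set $K\subseteq\beta$ is an \emph{$n$-sunflower} if $|K|=L(n)$ and there is a set $R$, its \emph{root}, such that $F_n(y)\cap F_n(y')=R$ for all distinct $y,y'\in K$.
  \item A function $u:\beta\to\omega$ is \emph{admissible} if it is $c$-free and $|u^{-1}\{n\}|\leq b(n)$ for all $n$.
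  \item If $\alpha\leq\beta$, then $u:\beta\to\omega$ \emph{fulfils} the task $(\alpha,T,e)$ if $e\subseteq u$ and, for every $n\notin\ran e$, $u$ takes the value $n$ on some point of each $n$-sunflower in $T(n)$.
\end{itemize}
Let $(\alpha,T,e)$ be the $\beta$-th task. If $\alpha\leq\beta$ and some admissible function fulfils the task, let $c(\cdot,\beta)$ be such a function. Otherwise, let $c(\cdot,\beta)$ be any injection of $\beta$ into $\omega$. In both cases the fibre is admissible. Therefore the resulting colouring $c$ is triangle-free, and $|F_n(\beta)|\leq b(n)$ for all $n$ and $\beta$.

Assume towards a contradiction that $d:\omega_1\to\omega$ is $c$-free, and let $I_n=d^{-1}\{n\}$. If $I_n$ is uncountable, use the $\Delta$-system lemma to find an $n$-sunflower $K_n\subseteq I_n$. Otherwise let $K_n=\emptyset$. Choose $\alpha<\omega_1$ that includes every $K_n$ and every countable $I_n$, and then choose $T\in\mathcal T_\alpha$ with $K_n\in T(n)$ for all $n$.

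Let $B_n\subseteq\alpha$ be the union of the roots of the $n$-sunflowers in $T(n)$. Then $|B_n|\leq h(n)b(n)$, so Lemma \ref{matching_lem} applies and gives a set $Y\subseteq\alpha$. Put $e=d\uhr Y$ and $D=\ran e$, and fix $\beta\geq\alpha$ such that the $\beta$-th task is $(\alpha,T,e)$.

\begin{clm}
Some admissible $u:\beta\to\omega$ fulfils $(\alpha,T,e)$.
\end{clm}

\begin{proof}
Fix an injection $f:\beta\setminus Y\to\omega\setminus D$ with $x\notin B_{f(x)}$ for all $x$.

Observe that, if $K\in T(n)$ is an $n$-sunflower and $z\in\beta\setminus B_n$, then at most $b(n)+1$ points of $K$ are joined to $z$ in colour $n$. Indeed, those below $z$ lie in $F_n(z)$, and there is at most one above $z$ because $z$ is not in the root of $K$.

For each $n\notin D$ and each $n$-sunflower $K\in T(n)$, we choose a point $y(n,K)\in K$. We make these choices one at a time, in order of increasing $n$, so that
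\begin{enumerate}
  \item[(a)] $y(n,K)$ is not in $B_n\cup Y$ and differs from all points chosen earlier;
  \item[(b)] $y(n,K)$ is not joined in colour $n$ to any earlier point $y(n,K')$, nor to the point $x$ with $f(x)=n$, if there is one.
\end{enumerate}
Requirement (a) excludes at most $h(n)b(n)+2+(n+1)h(n)$ points. Requirement (b) mentions at most $h(n)$ points, all outside $B_n$, so by the observation it excludes at most $h(n)(b(n)+1)$ points of $K$. The sum of these bounds is $L(n)-1$, so the choice is possible.

Let $u$ agree with $e$ on $Y$, take the value $n$ at each $y(n,K)$, and agree with $f$ elsewhere. Then $u$ fulfils the task. If $n\in D$, then $u^{-1}\{n\}=Y\cap I_n$. This set has at most $2\leq b(n)$ elements, and it contains no pair of colour $n$ because $d$ is $c$-free. If $n\notin D$, then $u^{-1}\{n\}$ consists of the points $y(n,K)$ and possibly the point $x$ with $f(x)=n$. It has at most $h(n)+1=b(n)$ elements, and it contains no pair of colour $n$ by (b). So $u$ is admissible.
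\end{proof}

By the claim, $c(\cdot,\beta)$ fulfils $(\alpha,T,e)$. Let $n=d(\beta)$. Since $\beta\geq\alpha$, the set $I_n$ is uncountable, and so $K_n$ is an $n$-sunflower in $T(n)$. If $n\in D$, then some $y\in Y\cap I_n$ satisfies $c(y,\beta)=e(y)=n$. If $n\notin D$, then some $y\in K_n\subseteq I_n$ satisfies $c(y,\beta)=n$. In either case $d(y)=d(\beta)=c(y,\beta)$, so $d$ is not $c$-free. This contradiction shows that $c$ is maximal.
\end{proof}

The word ``finite-to-one'' in Theorem \ref{cof_thm} cannot be replaced by ``one-to-one'', by \cite[Proposition 3.8]{LS}.

\begin{cor}
The existence of a maximal triangle-free colouring $c:[\omega_1]^2\to\omega$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$. So is the statement that every maximal triangle-free colouring into $\omega$ has $2^{\aleph_0}$ vertices.
\end{cor}

\begin{proof}
In the Sacks model, $\cofN=\aleph_1<2^{\aleph_0}$ (see \cite{Blass}), and Theorem \ref{cof_thm} applies. Under $\mathrm{MA}+\neg\mathrm{CH}$, we have $\covM=2^{\aleph_0}>\aleph_1$. By Theorem \ref{cov_thm} and the Erd\H{o}s--Rado theorem, every maximal triangle-free colouring into $\omega$ then has exactly $2^{\aleph_0}$ vertices.
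\end{proof}

\section{Open problems}\label{problem_section}

One case is missing from Corollary \ref{equivalence_cor}, and correspondingly from Theorem \ref{strict_thm}.

\begin{prob}
Suppose that $\kappa$ is weakly compact. Must every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ have a monochromatic set of size $\kappa$?
\end{prob}

By Theorem \ref{positive_thm}, a counterexample would require both $\Phi_\kappa$ and $\diamondsuit_\kappa$ to fail at a weakly compact cardinal. To our knowledge, the consistency of either failure is still open; see \cite{BGH} and \cite[Question 1.1]{GS}.

Our two bounds for maximal colourings also leave a gap.

\begin{prob}
Is the least number of vertices of a maximal triangle-free colouring into $\omega$ provably equal to a known cardinal characteristic? Is it always at most $\cofN$? Can it be greater than $\covM$?
\end{prob}

\begin{prob}
Is it consistent that, for some uncountable $\kappa$, there is a maximal triangle-free colouring into $\kappa$ with fewer than $2^\kappa$ vertices?
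\end{prob}

\end{document}
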